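\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Harer--Zagier recursions in $q$-deformed ensembles]{Harer--Zagier recursions of minimal order in $q$-deformed ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of a $q$-classical orthogonal polynomial ensemble is a sum of $N$ terms. Forrester, Li, Shen and Yu found a $q$-difference equation for the $q$-Laplace transform of a single term. We find one for the density itself, for every $q$-Pearson pair. It is equivalent to a recurrence of order at most eight for the spectral moments $m_{k,N}$, with coefficients polynomial in $q^k$ and $q^N$, and we prove that eight is the minimal order for generic pairs. For the discrete $q$-Hermite and little $q$-Laguerre weights we give explicit four term recurrences, answering two questions of those authors, and show that three term recurrences do not exist. A recurrence of bounded order is also obtained for the Askey--Wilson weight.
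\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recurrences for the moments of the classical ensembles}
The eigenvalues of a unitary invariant random matrix with weight $w$ have a joint density proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N w(x_l)\prod_{1\le j<l\le N}(x_l-x_j)^2 .
\end{equation}
Write $\av f$ for the integral of $f$ against $w$, let $p_n$ be the monic orthogonal polynomials, and put $h_n=\av{p_n^2}$. The one-point density is $w(x)K_N(x,x)$ and its moments are $m_k=m_{k,N}$, where
\begin{equation}\label{CD}
K_N(x,y)=\sum_{n=0}^{N-1}\frac{p_n(x)p_n(y)}{h_n}=\frac{p_N(x)p_{N-1}(y)-p_{N-1}(x)p_N(y)}{h_{N-1}(x-y)},\qquad m_k=\av{x^kK_N(x,x)}.
\end{equation}

For the Gaussian weight $e^{-x^2/2}$, Harer and Zagier \cite{HZ} proved that
\begin{equation}\label{HZ}
(p+1)m_{2p}=(4p-2)N\,m_{2p-2}+(p-1)(2p-1)(2p-3)\,m_{2p-4}.
\end{equation}
For the Laguerre weight $x^\kappa e^{-x}$, Haagerup and Thorbj{\o}rnsen \cite{HT} found
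\begin{equation}\label{HT}
(k+2)m_{k+1}=(2k+1)(2N+\kappa)\,m_k+(k-1)(k^2-\kappa^2)\,m_{k-1}.
\end{equation}
Ledoux \cite{Le04} treated these and the Jacobi case by integration by parts. The sum over $n$ is handled by the fact that, for a classical weight with Pearson equation $(\sigma w)'=\tau w$,
\begin{equation}\label{led}
\frac{d}{dx}\big(\sigma(x)w(x)K_N(x,x)\big)\ \propto\ w(x)p_N(x)p_{N-1}(x);
\end{equation}
see also \cite[App.~A.2]{FRS}. Cunden, Mezzadri, O'Connell and Simm \cite{CMOS} identified the solutions of these recurrences as hypergeometric orthogonal polynomials.

\subsection{$q$-classical ensembles and earlier work on their moments}
Fix $0<q<1$ and let $D_qf(x)=(f(x)-f(qx))/((1-q)x)$. A weight on an exponential lattice is $q$-classical if $D_q(\sigma w)=\tau w$, with $\deg\sigma\le2$ and $\deg\tau=1$, and if summation by parts produces no boundary terms. With $\av\cdot$ now a Jackson integral, this gives
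\begin{equation}\label{pearson}
\av{\sigma(x)D_qf(x)+\tau(x)f(qx)}=0\qquad\text{for all polynomials }f.
\end{equation}

Forrester, Li, Shen and Yu \cite[Th.~4.4]{FLSY} derived from this a $q$-difference equation for the $q$-Laplace transform of $p_n^2w$. It controls one term of the sum in (\ref{CD}), that is, the differences $m_{k,n+1}-m_{k,n}$. Its coefficients depend on $n$, so it does not sum to an equation for the density. In \cite[\S2.2, \S2.3]{FLSY} they ask whether the moments $m_{k,N}$ satisfy a linear recurrence for the discrete $q$-Hermite and little $q$-Laguerre weights, and whether they are related to $q$-orthogonal polynomials.

Building on a generating function in $N$ from \cite{MPS}, Cohen \cite{Co} found three term recurrences for $q$-Hermite and $q$-Laguerre moments when $N$ is made random. For fixed $N$, Byun, Forrester and Oh \cite[\S2.1]{BFO} gave a positive sum formula in the $q$-Hermite case, and recorded that no extension of (\ref{HZ}) was known. Sum formulas and large $N$ limits have since been found for the Al-Salam--Carlitz \cite{BJO}, little $q$-Laguerre \cite{BJM} and $q$-Jacobi \cite[App.~A]{BJS} weights. Mishnyakov and Zabzine \cite{MZ} give $q$-difference equations in three such models for different observables, the averages of inverse characteristic polynomials. To our knowledge the recurrence problem for fixed $N$ has remained open.

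\subsection{Integrable structure of the full density}
Throughout, a \emph{recurrence of order at most $r$} means a relation
\begin{equation}\label{rec}
\sum_{j=0}^r\Gamma_j(q^k,q^N)\,m_{k+j,N}=0,
\end{equation}
where the $\Gamma_j$ are polynomials in two variables, not all zero, which do not depend on $k$ or $N$.

Section \ref{S2} gives a substitute for (\ref{led}) on $q$-lattices. In Section \ref{S3} we pass from the squares $p_n^2$ treated in \cite{FLSY} to all products $p_np_{n'}$, and then to the density. The main result, Theorem \ref{main}, is a recurrence of order at most eight for every $q$-classical weight. It comes from two explicit relations, (\ref{Frec}) and (\ref{yF}), by a linear elimination. Theorem \ref{sharp} in Section \ref{S4} shows that the order cannot be lowered for generic weights.

Section \ref{S5} treats the two weights in the questions of \cite{FLSY}. The direct $q$-analogues of (\ref{HZ}) and (\ref{HT}) turn out to hold for the moments of $K_N(x,qx)$, and they are solved by $q$-orthogonal polynomials. The spectral moments satisfy four term recurrences and no shorter ones (Theorem \ref{four}). Section \ref{S6} extends the existence of a recurrence to the Askey--Wilson weight, which lies outside the class (\ref{pearson}).

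We use the notation
\begin{equation}\label{not}
t=q^{1/2},\quad u=q^N,\quad s_k=t^{-k}-t^k,\quad c_k=t^{-k}+t^k,\quad\theta_k=\frac{s_k}{c_k},\quad y_k=(1-q^k)m_k.
\end{equation}
Routine simplifications rely on $s_ic_j=s_{i+j}+s_{i-j}$, $c_ic_j=c_{i+j}+c_{i-j}$ and $s_is_j=c_{i+j}-c_{i-j}$. The notation for $q$-series is that of \cite{KLS}.

\section{Pearson equation and difference identities for the density}\label{S2}

\subsection{The two lattices}
Let $x(z)=z+\epsilon/z$ and $\eta(z)=z-\epsilon/z$, where $\epsilon\in\{0,1\}$, and write $p[z]=p(x(z))$. This section uses only (\ref{CD}) and a pair of equations
\begin{equation}\label{eig}
A(z)p_n[qz]+B(z)p_n[z/q]=(\lambda_n+C(z))\,p_n[z],\qquad B(qz)W(qz)=A(z)W(z),
\end{equation}
with $A,B,C$ rational and independent of $n$.

For a $q$-classical weight take $\epsilon=0$, and write
\[
\sigma(x)=\sigma_2x^2+\sigma_1x+\sigma_0,\qquad T(x)=\sigma(x)-(1-q)x\tau(x)=T_2x^2+T_1x+\sigma_0 .
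\]
The standard second order equation for $p_n$ (see \cite[Eq.~(4.1)]{FLSY}) and the $q$-Pearson equation are then (\ref{eig}), with $W(x)=xw(x)$ and
\begin{equation}\label{ABC}
A=\frac{T(x)}{qx^2},\qquad B=\frac{\sigma(x)}{x^2},\qquad C=\frac{v_1}{x}+\frac{v_2}{x^2},\qquad\lambda_n=T_2q^{n-1}+\sigma_2q^{-n}.
\end{equation}
Here $v_1=\sigma_1+T_1/q$, $v_2=c_1\gamma$ and $\gamma=\sigma_0/t$.

For the Askey--Wilson weight take $\epsilon=1$ and $\mathbf a=a_1a_2a_3a_4$. By \cite[\S14.1]{KLS}, (\ref{eig}) holds with
\begin{equation}\label{AW}
\begin{gathered}
W=\frac{(z^2,z^{-2};q)_\infty}{\prod_{i=1}^4(a_iz,a_i/z;q)_\infty},\qquad
p_n[z]\propto{}_4\phi_3\Big({q^{-n},\mathbf aq^{n-1},a_1z,a_1/z\atop a_1a_2,a_1a_3,a_1a_4}\Big|q;q\Big),\\
A=\frac{\prod_{i=1}^4(1-a_iz)}{(1-z^2)(1-qz^2)},\quad B(z)=A(1/z),\quad C=A+B-1-\frac{\mathbf a}q,\quad\lambda_n=q^{-n}+\mathbf aq^{n-1}.
\end{gathered}
\end{equation}

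\subsection{Products of two polynomials}
Fix $n,n'$. Put $p=p_n$, $\tilde p=p_{n'}/h_{n'}$, $\lambda=\lambda_n$, $\tilde\lambda=\lambda_{n'}$ and
\[
v_0=\tfrac12(\tilde\lambda+\lambda),\qquad\nu=\tfrac12(\tilde\lambda-\lambda),\qquad v(z)=v_0+C(z).
\]
Define $F(z)=W(z)p[z]\tilde p[z]$, and define three functions at the midpoints of the lattice by
\[
U(tz)=A(z)W(z)p[z]\tilde p[qz],\qquad V(tz)=A(z)W(z)p[qz]\tilde p[z],\qquad Q(tz)=A(z)B(qz).
\]
The second equation in (\ref{eig}) gives
\[
U(z/t)=B(z)W(z)p[z/q]\tilde p[z],\qquad V(z/t)=B(z)W(z)p[z]\tilde p[z/q].
\]
Finally set $P=\frac12(U+V)$, $M=\frac12(U-V)$ and
\[
\delta f(z)=f(tz)-f(z/t),\qquad\mu f(z)=f(tz)+f(z/t).
\]
By (\ref{eig}), every term in the next two propositions is $W(z)$ times a rational function of $z$. They can therefore be read as identities between rational functions.

\begin{proposition}\label{P21}
We have
\begin{equation}\label{sys}
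\delta M=\nu F,\qquad\mu P=vF,\qquad Q(tz)F(qz)-Q(z/t)F(z/q)=v\,\delta P-\nu\,\mu M .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eig}), $(\tilde\lambda+C)F=U(tz)+V(z/t)$ and $(\lambda+C)F=V(tz)+U(z/t)$. The difference and the sum of these are the first two identities.

Next consider $A(z)B(z)W(z)p[z/q]\tilde p[qz]$. We may use (\ref{eig}) to remove either $Bp[z/q]$ or $A\tilde p[qz]$. Equating the results gives
\[
(\lambda+C)U(tz)-Q(tz)F(qz)=(\tilde\lambda+C)U(z/t)-Q(z/t)F(z/q).
\]
Thus the left side of the third identity equals $v\,\delta U-\nu\,\mu U$. Interchanging $p$ and $\tilde p$ shows that it also equals $v\,\delta V+\nu\,\mu V$. Take the mean of the two.
\end{proof}

\subsection{The density}
The following identity takes the place of (\ref{led}).

\begin{proposition}\label{P22}
Let $(n,n')=(N,N-1)$ and $\rho(z)=W(z)K_N(x(z),x(z))$. With $Q$, $\delta\rho$, $U$ and $V$ evaluated at $\xi=tz$,
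\begin{equation}\label{drho}
s_2\,Q\,\delta\rho=\frac{\tilde\lambda U-\lambda V}{\eta(t\xi)}-\frac{\lambda U-\tilde\lambda V}{\eta(\xi/t)}
+\bigg(\frac{C(\xi/t)\eta(\xi/q)}{\eta(\xi/t)}-\frac{C(t\xi)\eta(q\xi)}{\eta(t\xi)}\bigg)\frac{U-V}{\eta(\xi)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $K_{i,j}=K_N(x(q^iz),x(q^jz))$. By the sum in (\ref{CD}), the difference operator of (\ref{eig}) has the same effect on either argument of $K_N$. Hence
\[
A(z)K_{1,1}+B(z)K_{-1,1}-C(z)K_{0,1}=A(qz)K_{0,2}+B(qz)K_{0,0}-C(qz)K_{0,1}.
\]
Multiplying by $A(z)W(z)=B(qz)W(qz)$ gives
\[
Q\,\delta\rho=A(z)W(z)\big(A(qz)K_{0,2}-B(z)K_{-1,1}+(C(z)-C(qz))K_{0,1}\big).
\]
On the right use the second form in (\ref{CD}), noting that $x(z)-x(qz)=s_1\eta(\xi)$ and $x(z/q)-x(qz)=s_2\eta(z)$. Remove the values of the polynomials at $z/q$ and $q^2z$ by (\ref{eig}). This yields
\begin{align*}
A(z)W(z)K_{0,1}&=\frac{U-V}{s_1\eta(\xi)},\\
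A(z)W(z)B(z)K_{-1,1}&=\frac{\lambda U-\tilde\lambda V+C(z)(U-V)}{s_2\eta(z)},\\
A(z)W(z)A(qz)K_{0,2}&=\frac{\tilde\lambda U-\lambda V+C(qz)(U-V)}{s_2\eta(qz)}.
\end{align*}
Collecting terms by means of $c_1\eta(z)=\eta(tz)+\eta(z/t)$, applied at $z$ and at $qz$, gives (\ref{drho}).
\end{proof}

\section{Laplace transform of the density and its $q$-difference equation}\label{S3}

In Sections \ref{S3}--\ref{S5} the weight is $q$-classical, so $x=z$. Introduce the polynomial
\begin{equation}\label{pi}
\pi(x)=\sigma(x)T(x/q)=\sum_{j=0}^4\pi_jx^{4-j}.
\end{equation}
Then $Q(\xi)=\sum_{j=0}^4Q_j\xi^{-j}$, with $Q_j=t^{2-j}\pi_j$.

\subsection{Moments of products}
We first set out the summation by parts. Extend $\av\cdot$ linearly to $x^{-1}\C[x]$ by the formal convention $\av{x^{-1}}=0$. Taking $J=xf$, (\ref{pearson}) becomes
\begin{equation}\label{sbp}
\av{A(x)J(qx)}=\av{B(x)J(x)},\qquad J\in x\C[x],
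\end{equation}
since the terms in $x^{-1}$ on the two sides agree. Write $I[gW]=\av g$, and put
\[
F_k=I[x^kF]=\av{x^kp_np_{n'}}/h_{n'}.
\]

Suppose that $H(x/t)=B(x)W(x)J(x)$, so that $H(tx)=A(x)W(x)J(qx)$. If $x^kJ\in x\C[x]$, then by (\ref{sbp}) we may define
\begin{equation}\label{Hk}
H_k=I[(tx)^kH(tx)]=I[(x/t)^kH(x/t)],
\end{equation}
and we have $I[x^k\delta H]=s_kH_k$ and $I[x^k\mu H]=c_kH_k$.

For $H=P$ and $H=M$ the function $J$ is a polynomial, so this applies for $k\ge1$. For $H^\pm(\xi)=Q(\xi)F(t^{\pm1}\xi)$ the function $J$ is a polynomial multiple of $A(x/q)$ or of $B(x)$. It then applies for $k\ge3$, and for $k\ge2$ if $\sigma_0=0$. In these ranges (\ref{Hk}) gives
\begin{equation}\label{Hpm}
H^\pm_k=\sum_{j=0}^4Q_jt^{\mp(k-j)}F_{k-j}.
\end{equation}
The same holds with $\rho$ and $m_k$ in place of $F$ and $F_k$.

\begin{proposition}\label{P31}
For all $n,n'$ and $k\ge3$,
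\begin{equation}\label{Frec}
\sum_{j=0}^4R_j(k)F_{k-j}=0,\qquad
R_j(k)=Q_js_{2k-j}-\sum_{\substack{i+l=j\\0\le i,l\le2}}v_iv_l\,\theta_{k-i}+\delta_{j,0}\frac{\nu^2}{\theta_k}.
\end{equation}
If $\sigma_0=0$, then $R_3=R_4=0$ and the relation holds for $k\ge2$.
\end{proposition}

\begin{proof}
Apply $I[x^k\,\cdot\,]$ to (\ref{sys}). The first two identities give, for $k\ge1$,
\begin{equation}\label{MP}
s_kM_k=\nu F_k,\qquad c_kP_k=v_0F_k+v_1F_{k-1}+v_2F_{k-2}.
\end{equation}
The third gives $t^{-k}H^+_k-t^kH^-_k=\sum_iv_is_{k-i}P_{k-i}-\nu c_kM_k$. Now substitute (\ref{Hpm}) and (\ref{MP}).
\end{proof}

The case $n=n'$ is the setting of \cite[Th.~4.4]{FLSY}. The idea of closing a system of such quadratic expressions comes from \cite{Le04,FLSY}.

\subsection{Moments of the density}
From now on $(n,n')=(N,N-1)$, so $F_0=0$ and $F_1=h_N/h_{N-1}$. Put
\[
\alpha=T_2t^{-3}u,\qquad\beta=\sigma_2t/u,\qquad\omega=\alpha+\beta .
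\]
Then $\lambda=t\alpha+\beta/t$ and $\tilde\lambda=\alpha/t+t\beta$, so $v_0=c_1\omega/2$ and $\nu=s_1(\alpha-\beta)/2$. Also $Q_0=\alpha\beta$, $Q_3=\gamma v_1$ and $Q_4=\gamma^2$. The coefficients in (\ref{Frec}) simplify to
\begin{equation}\label{R}
\begin{aligned}
R_0&=-\frac{s_{k+1}s_{k-1}}{s_{2k}}(\beta-\alpha q^k)(\beta-\alpha q^{-k}),&\quad
R_1&=s_{2k-1}\Big(Q_1-\frac{c_1\omega v_1}{c_kc_{k-1}}\Big),\\
R_2&=s_{2k-2}\Big(Q_2-\frac{v_1^2}{c_{k-1}^2}-\frac{c_1^2\omega\gamma}{c_kc_{k-2}}\Big),&
R_3&=\gamma v_1s_{2k-3}\theta_{k-1}\theta_{k-2},\\
R_4&=\gamma^2s_{k-1}s_{k-3}\theta_{k-2}.
\end{aligned}
\end{equation}
In particular $R_4(3)=0$, so $F_{-1}$ does not occur in (\ref{Frec}).

\begin{proposition}\label{P32}
For $k\ge3$ the combination $X_k=\sum_{j=0}^4\pi_jy_{k+1-j}$ of spectral moments satisfies
\begin{equation}\label{yF}
X_k=(\alpha-\beta)t^{k-1}\bigg(\frac{\omega s_{k+1}}{s_{2k}}F_k+\frac{v_1}{c_k}F_{k-1}+\gamma\Big(\frac{c_1}{c_k}-\frac{s_1}{s_{k-2}}\Big)F_{k-2}\bigg).
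\end{equation}
If $\sigma_0=0$ this holds for $k\ge1$, with the terms containing $\gamma,\pi_3,\pi_4$ omitted. In all cases, for $k\ge1$,
\begin{equation}\label{FK}
(\alpha-\beta)F_k=s_kt^{k-1}\av{x^{k-1}T(x)K_N(x,qx)}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\tilde\lambda/t-t\lambda=s_2\alpha$, $\lambda/t-t\tilde\lambda=s_2\beta$ and $C(\xi/t)/t-tC(t\xi)=-s_2\gamma/\xi^2$. So (\ref{drho}) reduces to
\[
\xi\,Q\,\delta\rho=(\alpha-\beta)P+(\omega-2\gamma\xi^{-2})M .
\]
Take the $k$-th moment in the sense of (\ref{Hk}). By (\ref{Hpm}) for $\rho$, the left side gives
\[
\sum_jQ_js_{k+1-j}m_{k+1-j}=t^{1-k}X_k .
\]
The right side gives $(\alpha-\beta)P_k+\omega M_k-2\gamma M_{k-2}$. Now (\ref{MP}) and $c_1s_k+s_1c_k=2s_{k+1}$ give (\ref{yF}). For (\ref{FK}), combine $s_kM_k=\nu F_k$ with the formula $2M(tx)=s_1tx\,A(x)W(x)K_N(x,qx)$ from the proof of Proposition \ref{P22}.
\end{proof}

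Define the $q$-Laplace transform of the density as the formal power series
\[
\Phi_N(\zeta)=\av{e_q(\zeta x)K_N(x,x)}=\sum_{k\ge0}m_{k,N}\frac{(1-q)^k\zeta^k}{(q;q)_k},
\]
and let $\Lambda\Phi(\zeta)=\Phi(q\zeta)$. Let $\F=\C(Z,u)$, where the indeterminate $Z$ stands for $q^k$.

\begin{theorem}\label{main}
For every $q$-classical weight there are polynomials $\Gamma_0,\dots,\Gamma_8\in\C[Z,u]$, not all zero, such that for every $N\ge1$ for which the ensemble is defined
\begin{equation}\label{lap}
\sum_{j=0}^8\Gamma_j(\Lambda,q^N)\,D_q^j\,\Phi_N=0 .
\end{equation}
Equivalently, (\ref{rec}) holds with $r=8$ for all $k\ge0$. If $\sigma(0)=0$, then $8$ can be replaced by $4$.
\end{theorem}

\begin{proof}
All coefficients in (\ref{Frec}) and (\ref{yF}) belong to $\F$. Take the right side of (\ref{yF}) at the five indices $k+3,\dots,k+7$, and then the left side of (\ref{Frec}) at $k+5,k+6,k+7$. These are eight linear forms in the seven quantities $F_{k+1},\dots,F_{k+7}$. Their $8\times7$ matrix $\mathsf S$ has a nonzero left null vector $(\ell_0,\dots,\ell_7)$, which we may take to have entries in $\C[Z,u]$.

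Since $\deg\tau=1$ we have $(\sigma_2,T_2)\ne(0,0)$, and so $R_0\ne0$ in $\F$. The last three rows of $\mathsf S$ are therefore independent, and $\ell_0,\dots,\ell_4$ are not all zero. The entries of $\mathsf S$ are finite at $(Z,u)=(q^k,q^N)$ for $k\ge0$. Hence $\sum_{i=0}^4\ell_i(q^k,q^N)X_{k+3+i}=0$, which is (\ref{rec}) with
\begin{equation}\label{Gam}
\Gamma_j(Z,u)=(1-q^jZ)\sum_{i=0}^4\ell_i(Z,u)\,\pi_{4+i-j}.
\end{equation}
Here $\pi_l=0$ unless $0\le l\le4$. The sums in (\ref{Gam}) are the coefficients of the nonzero polynomial $\pi(x)\sum_{i\le4}\ell_ix^i$, so they do not all vanish. On the coefficients of $\Phi_N$, the operator $D_q$ acts by $m_k\mapsto m_{k+1}$ and $\Lambda$ acts by $m_k\mapsto q^km_k$. This gives (\ref{lap}).

If $\sigma_0=0$, use (\ref{yF}) at $k+1,k+2,k+3$ and (\ref{Frec}) at $k+2,k+3$. These are five forms in $F_k,\dots,F_{k+3}$, and the resulting relation involves only $m_k,\dots,m_{k+4}$.
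\end{proof}

\section{Minimality of the order}\label{S4}

For a particular weight, one expects some recurrence to exist from the theory of $q$-holonomic sums \cite{WZ}. A lower bound on its order needs a different argument. In this section we assume that $h_n\ne0$ for all $n$, and that $\sigma_0\sigma_2T_2\ne0$. Let $x_1,x_2$ be the zeros of $\sigma(x)$, and $x_3,x_4$ those of $T(x/q)$. These are the zeros of $\pi$, and none of them is $0$.

\subsection{Dependence on $q^N$}

\begin{proposition}\label{P41}
Fix $k\ge1$. For all large $N$, both $y_k$ and $F_k$ are given by rational functions of $u=q^N$. The function $F_k$ vanishes to order at least $k/2$ at $u=0$ and at $u=\infty$, while
\[
y_k|_{u=0}=x_1^k+x_2^k,\qquad y_k|_{u=\infty}=-x_3^k-x_4^k .
\]
\end{proposition}

\begin{proof}
Write $p_N(x)=x^Nf(x)$, with $f=1+f_1/x+f_2/x^2+\cdots$. Then (\ref{eig}) reads
\[
uA(x)f(qx)+u^{-1}B(x)f(x/q)=\big(T_2u/q+\sigma_2/u+C(x)\big)f(x).
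\]
In the coefficient of $x^{-j}$, the unknown $f_j$ is multiplied by $T_2u(q^{-j}-1)/q+\sigma_2(q^j-1)/u$. By induction, for large $N$ each $f_j$ is a rational function of $u$ that is regular at $0$ and $\infty$. At these two points the equation becomes, respectively,
\[
\frac{f(x)}{f(x/q)}=\Big(1-\frac{x_1}x\Big)\Big(1-\frac{x_2}x\Big),\qquad
\frac{f(x)}{f(qx)}=\Big(1-\frac{x_3}{qx}\Big)\Big(1-\frac{x_4}{qx}\Big).
\]
Let $\Sigma_k$ be the $k$-th power sum of the zeros of $p_N$, so that $\log f=-\sum_k\Sigma_kx^{-k}/k$. Taking logarithms shows that $(1-q^k)\Sigma_k$ has the two values claimed for $y_k$.

In the recurrence $xp_n=p_{n+1}+\mathfrak b_np_n+\mathfrak a_np_{n-1}$ we have
\[
\mathfrak b_N=f_1(u)-f_1(qu),\qquad\mathfrak a_N=f_2(u)-f_2(qu)-\mathfrak b_Nf_1(u).
\]
Both vanish at $u=0$ and $u=\infty$. The coefficient of $p_{n'}$ in $x^kp_n$ is a sum over paths of length $k$ from $n$ to $n'$, where up, level and down steps from height $j$ have weights $1$, $\mathfrak b_j$ and $\mathfrak a_j$.

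The moment $m_k$ is the sum over closed paths that start below $N$. The power sum $\Sigma_k$ is the trace of the $k$-th power of the truncated Jacobi matrix, so it is the sum over closed paths that stay below $N$. For $N>k$, the difference $m_k-\Sigma_k$ is thus a fixed polynomial in the $\mathfrak a_{N+i}$ and $\mathfrak b_{N+i}$, divisible by $\mathfrak a_N$. This proves the claims for $y_k$. Finally, $F_k$ is the sum over paths from $N$ to $N-1$, and each such path has more than $k/2$ level or down steps.
\end{proof}

\subsection{Irreducibility of the five term recurrence}
Let $\varphi$ be the automorphism $Z\mapsto Z/q$ of $\F$. On $\F^4$, with basis $\mathbf e_0,\dots,\mathbf e_3$, define a $\varphi$-semilinear bijection $\Psi$ by
\[
\Psi\mathbf e_j=\mathbf e_{j+1}\quad(j<3),\qquad\Psi\mathbf e_3=-\sum_{j=0}^3\frac{R_j}{R_4}\mathbf e_j .
\]
This models the shift $k\mapsto k-1$ acting on $F_k,\dots,F_{k-3}$. The next proof compares local data at several places, a standard technique in the factorisation of difference operators; cf.~\cite{vH}.

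\begin{proposition}\label{P42}
The only $\Psi$-invariant subspaces of $\F^4$ are $0$ and $\F^4$.
\end{proposition}

\begin{proof}
Suppose that $E$ is invariant, of dimension $r$ with $0<r<4$. Let $d$ be the determinant of $\Psi|_E$ in some basis. A change of basis multiplies $d$ by a factor $\varphi(g)/g$. Such a factor has no zero or pole at $u=0$ or $u=\infty$, and its value at $Z=0$ is a power of $q$.

We use the following observation three times. Let $\mathcal O$ be a $\varphi$-stable principal ideal domain with fraction field $\F$, and suppose that $\Psi$ has its matrix over $\mathcal O$. Then $E\cap\mathcal O^4$ is a direct summand of $\mathcal O^4$. In an adapted basis the matrix of $\Psi$ is block triangular over $\mathcal O$. In that basis $d$ lies in $\mathcal O$ and divides $\det\Psi$.

(i) Take $\mathcal O=\C(Z)[u,u^{-1}]$. By (\ref{R}), $\det\Psi=R_0/R_4$ is a unit times $(\beta-\alpha Z)(\alpha-\beta Z)$. Both factors are irreducible, because no nonzero constant multiple of $Z$ is a square in $\C(Z)$. So in a suitable basis
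\begin{equation}\label{dform}
d=f(Z)\,u^l(\beta-\alpha Z)^{i}(\alpha-\beta Z)^{j},\qquad l\in\mathbb Z,\quad i,j\in\{0,1\}.
\end{equation}

(ii) At $u=0$ the coefficient $R_0$ has a double pole, $R_1$ and $R_2$ have at most simple poles, and $R_3,R_4$ do not depend on $u$. Adjoin $u^{1/2}$ to $\F$. In the basis $\mathbf e_0,u^{1/2}\mathbf e_1,u\mathbf e_2,u^{3/2}\mathbf e_3$, the map $u^{1/2}\Psi$ has an invertible matrix over the local ring at $u^{1/2}=0$. By the observation, $u^{r/2}d$ is a unit there, so $d$ has a pole of order $r/2$ at $u=0$. The same argument applies at $u=\infty$. Comparison with (\ref{dform}) gives $i+j-l=i+j+l=r/2$. Hence $l=0$, $r=2$ and $i+j=1$.

(iii) At $Z=0$, (\ref{Frec}) shows that $R_j/R_4$ has the value $t^{j-4}Q_j/Q_4$, and $Q_0\ne0$. So $\Psi$ has an invertible matrix over the local ring at $Z=0$, and its reduction is a constant matrix. Since $\varphi$ acts trivially on the residue field $\C(u)$, the observation shows that $d|_{Z=0}$ is a power of $q$ times a product of eigenvalues of this constant matrix. It is therefore nonzero and independent of $u$. But by (\ref{dform}) and (ii) it is a constant multiple of $u$ or of $u^{-1}$. This is a contradiction.
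\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{sharp}
Under the assumptions of this section, suppose that $x_i/x_j\notin q^{\mathbb Z}$ for $i\ne j$. Then no recurrence (\ref{rec}) of order at most $7$ holds for all large $k$ and $N$.
\end{theorem}

\begin{proof}
Consider sequences in $\C(u)$ indexed by $k$, and identify two of them if they agree for large $k$. They form a vector space over $\F$, with $Z$ acting as $q^k$. Let $\partial$ be the shift $k\mapsto k+1$. By Proposition \ref{P41}, $y$ and $F$ are elements of this space, and any relation valid for all large $N$ holds identically in $u$. Let $\mathcal Y$ be the span of $y,\partial y,\partial^2y,\dots$. It suffices to show that $\dim\mathcal Y\ge8$.

The element $F$ is not zero. Otherwise, since $R_4(k)\ne0$ for $k\ge4$, running (\ref{Frec}) backwards would give $F_1=0$. The linear map $\mathbf e_j\mapsto\partial^{-j}F$ carries $\Psi$ to $\partial^{-1}$. By Proposition \ref{P42} it is injective, and its image $\mathcal F$ is a four dimensional shift invariant space with no proper nonzero invariant subspace. By (\ref{yF}), $\pi(\partial)y=\partial^3X$ is a nonzero element of $\mathcal F$. Its shifts therefore span $\mathcal F$, and so $\mathcal F\subset\mathcal Y$.

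Put $\pi^{(i)}(x)=\pi(x)/(x-x_i)$, and let $w_i$ be the class of $\pi^{(i)}(\partial)y$ in $\mathcal Y/\mathcal F$. Then $\partial w_i=x_iw_i$. For a fixed $f\in\F$, the poles of $f(q^k,u)$ at $u=0$ and $u=\infty$ have order bounded independently of $k$. Proposition \ref{P41} thus shows that each element of $\mathcal F$ vanishes at both points once $k$ is large. On the other hand, at one of these points $(\pi^{(i)}(\partial)y)_k$ has the value $\pm\pi^{(i)}(x_i)x_i^k\ne0$. Hence $w_i\ne0$.

Suppose that the $w_i$ are dependent. Take a shortest relation $\sum f_iw_i=0$, scaled so that $f_j=1$ for some $j$. Apply $\partial$ and subtract $x_j$ times the relation. By minimality, $f_i(qZ,u)/f_i(Z,u)=x_j/x_i$ for some $i\ne j$. Letting $Z\to0$ gives $x_j/x_i\in q^{\mathbb Z}$, which was excluded. So $\dim\mathcal Y/\mathcal F\ge4$, as required.
\end{proof}

\begin{remark}
For the big $q$-Jacobi weight \cite[\S14.5]{KLS} we have $\sigma=(x-aq)(x-cq)$ and $T=aq^2(x-1)(bx-c)$. The zeros of $\pi$ are $aq$, $cq$, $q$ and $qc/b$, so the theorem applies for generic $a,b,c$. Whenever it applies, the matrix $\mathsf S$ has rank seven, since two independent null vectors would give a shorter recurrence. The $\ell_i$ in (\ref{Gam}) are then the signed maximal minors of $\mathsf S$, up to a common factor.
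\end{remark}

\section{Application to the $q$-Hermite and $q$-Laguerre weights}\label{S5}

Equation (\ref{FK}) suggests introducing the moments of the shifted kernel,
\[
g_k=q^{k+1/2}\av{x^kK_N(x,qx)}.
\]

\subsection{The discrete $q$-Hermite weight}
Here $w(x)=(qx,-qx;q)_\infty$ on the lattice $\pm q^j$, $j\ge0$. The odd moments vanish. We have $\sigma=x^2-1$ and $T=-1$, so
\[
\alpha=0,\qquad\beta=t/u,\qquad v_1=0,\qquad\gamma=-1/t,\qquad\pi(x)=1-x^2 .
\]

\begin{proposition}\label{P51}
We have $y_0=0$ and $g_0=(1-u)/s_1$. For $k=2,4,\dots$,
\begin{align}
\frac{s_{k+2}}{u^2c_{k+1}}\,g_k&=c_ks_{k-1}\Big(\frac{c_1^2}{u\,c_{k+1}c_{k-1}}-1\Big)g_{k-2}+\frac{s_{k-1}s_{k-2}s_{k-3}}{c_{k-1}}\,g_{k-4},\label{qHZ}\\
y_k-y_{k-2}&=\frac{s_{k+2}}{u\,c_{k+1}}\,g_k-\Big(\frac{c_1s_{k-1}}{c_{k+1}}-s_1\Big)g_{k-2},\label{yH}
\end{align}
where the last term of (\ref{qHZ}) is absent for $k=2$. The solution of (\ref{qHZ}) is
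\begin{equation}\label{gH}
g_{2p}=\frac{u^p(1-u)}{s_1}\bigg(\prod_{j=1}^p\frac{s_{2j-1}c_j}{s_{j+1}}\bigg)\,{}_2\phi_1\Big({q^{-p},-q^{p+2}\atop-q}\Big|q;u\Big).
\end{equation}
\end{proposition}

\begin{proof}
The value of $g_0$ follows from $\av{p_n(x)p_n(qx)}=q^nh_n$. By (\ref{FK}), $(\alpha-\beta)F_{k+1}=-s_{k+1}t^{-k-1}g_k$. Substituting this in (\ref{Frec}) and (\ref{yF}), both at index $k+1$, gives (\ref{qHZ}) and (\ref{yH}).

Let $\chi_p$ be the ${}_2\phi_1$ in (\ref{gH}). It is the little $q$-Jacobi polynomial $p_p(u/q;-1,q|q)$, and the three term recurrence in \cite[\S14.12]{KLS} reads
\[
\frac{c_{p+1}c_{p+2}}{c_{2p+2}c_{2p+3}}\chi_{p+1}=\Big(\frac{c_1^2}{c_{2p+1}c_{2p+3}}-u\Big)\chi_p+\frac{s_ps_{p+1}}{c_{2p+1}c_{2p+2}}\chi_{p-1}.
\]
This is what (\ref{qHZ}) becomes at $k=2p+2$ when (\ref{gH}) is substituted.
\end{proof}

\subsection{The little $q$-Jacobi and little $q$-Laguerre weights}
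Let $w(x)=x^\kappa(qx;q)_\infty/(bqx;q)_\infty$ on the lattice $q^j$, $j\ge0$, with $\kappa>-1$ and $b<1/q$. Put $a=q^\kappa$ and $r=abu^2$. Then $\sigma=x(x-1)$ and $T=aqx(bqx-1)$, so
\[
\beta=t/u,\qquad\alpha=r\beta,\qquad v_1=-(1+a),\qquad\gamma=0,\qquad\pi(x)=ax^2(x-1)(bx-1).
\]
Here (\ref{Frec}) is solved by an Askey--Wilson polynomial. This is a $q$-analogue of the appearance of Wilson polynomials for the Jacobi ensemble in \cite{CMOS}.

\begin{proposition}\label{P52}
For $b\ne0$ and $k\ge1$,
\begin{equation}\label{FJ}
\frac{F_k}{F_1}=q^{(N-1)(k-1)}\frac{1-q^k}{1-q}\frac{(aq^2;q)_{k-1}}{(rq^2;q)_{k-1}}\;
{}_4\phi_3\Big({q^{1-k},q^{k+2},q^{1-N},q^{1-N}/b\atop q^2,\ aq^2,\ q^2/r}\Big|q;q\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi_k$ be $F_k/F_1$ divided by the factor in front of the ${}_4\phi_3$, so $\psi_1=1$. Put
\[
\mathcal A_k=\frac{s_{k+2}(1-aq^{k+1})(1-rq^{-k-1})}{c_{k+1}s_{2k+1}}.
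\]
From (\ref{R}) we have $R_2(k+1)=-\theta_k(1-aq^k)(1-aq^{-k})$. For $k\ge1$, (\ref{Frec}) at index $k+1$ becomes
\[
\mathcal A_k\psi_{k+1}+\mathcal A_{-k-1}\psi_{k-1}=\Big(\frac{c_1(1+a)(1+r)}{c_kc_{k+1}}-au(1+b)\Big)\psi_k ,
\]
where $\mathcal A_{-2}=0$. Furthermore
\[
\mathcal A_k+\mathcal A_{-k-1}=\frac{c_1(1+a)(1+r)}{c_kc_{k+1}}-aq-\frac rq .
\]
Indeed, both sides are rational in $z=q^{k+1/2}$ and invariant under $z\mapsto1/z$. This symmetry cancels the simple poles at $z=\pm1$ on the left, and the two sides have the same residue at $z=-1/t$ and the same value at $z=0$. Therefore
\[
-\frac qr\Big(\mathcal A_k(\psi_{k+1}-\psi_k)+\mathcal A_{-k-1}(\psi_{k-1}-\psi_k)\Big)=(q^{1-N}-1)(1-q^{1-N}/b)\,\psi_k .
\]
Now $-(q/r)\mathcal A_k$ is the function $A(z)$ of (\ref{AW}) with parameters $(t^3,t,at,t/r)$. So this is the equation (\ref{eig}) for the Askey--Wilson polynomial of degree $N-1$, which is the ${}_4\phi_3$ in (\ref{FJ}). That series equals $1$ at $k=1$. For generic $b$ we have $\mathcal A_k\ne0$ for all $k\ge1$, so the two solutions coincide. The remaining values of $b$ follow by continuity.
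\end{proof}

The little $q$-Laguerre weight is the case $b=0$.

\begin{proposition}\label{P53}
For $b=0$ and $k\ge1$,
\begin{align}
\frac{s_{k+2}}{u^2c_{k+1}}\,g_{k+1}&=s_{2k+1}\Big(\frac{c_1(1+a)}{u\,c_kc_{k+1}}-a\Big)g_k+\frac{a\,s_{k-1}s_{k+\kappa}s_{k-\kappa}}{c_k}\,g_{k-1},\label{qHT}\\
y_k-y_{k-1}&=\frac{s_{k+1}}{u\,c_k}\,g_k-\frac{(1+a)s_{k-1}}{c_k}\,g_{k-1},\label{yL}\\
g_k&=\frac{u^k(1-u)(1-au)}{s_1}\,(aq^2;q)_{k-1}\;{}_3\phi_2\Big({q^{1-k},q^{k+2},q^{1-N}\atop q^2,\ aq^2}\Big|q;au\Big).\label{gL}
\end{align}
\end{proposition}

\begin{proof}
By (\ref{FK}), $(\alpha-\beta)F_k=-as_kt^{-k}g_k$, and this is also true for $k=0$. Substituting in (\ref{Frec}) at index $k+1$ and in (\ref{yF}) gives the first two formulas. For the third, let $b\to0$ in (\ref{FJ}) and use $F_1=h_N/h_{N-1}=au^2(1-u)(1-au)/q$; see \cite[\S14.20]{KLS}.
\end{proof}

Summing (\ref{yH}) or (\ref{yL}) over $k$ expresses the spectral moments through the $q$-orthogonal polynomials in (\ref{gH}) or (\ref{gL}).

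\subsection{Four term recurrences for the spectral moments}
Let $d=2$ for the discrete $q$-Hermite weight and $d=1$ for the little $q$-Laguerre weight. Let $k$ run over the positive multiples of $d$, and put
\[
\Delta_k=y_k-y_{k-d}=(1-q^k)m_k-(1-q^{k-d})m_{k-d}.
\]
Define coefficients by
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
&\text{discrete $q$-Hermite}&\text{little $q$-Laguerre}\\\hline
e_k&\dfrac{s_{k+2}}{u\,c_{k+1}}&\dfrac{s_{k+1}}{u\,c_k}\\
f_k&\dfrac{c_1s_{k-1}}{c_{k+1}}-s_1&\dfrac{(1+a)s_{k-1}}{c_k}\\
e'_k&\dfrac{2s_{k+2}}{c_{k+1}}-u\,c_{k+2}s_{k+1}&\dfrac{(1+a)s_{k+1}}{c_k}-au\,s_{2k+1}\\
f'_k&\dfrac{u\,s_{k+1}s_ks_{k-1}}{c_{k+1}}&\dfrac{au\,s_{k-1}s_{k+\kappa}s_{k-\kappa}}{c_k}
\end{array}
\]
and set $\mathcal D_k=e_kf'_k+e'_kf_k$. For large $k$ we have $f_k\ne0$, and $\mathcal D_k$ is then a polynomial in $u$ of degree exactly one.

\begin{theorem}\label{four}
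For both weights, the moments $m_{k-d},m_k,m_{k+d},m_{k+2d}$ are related by
\begin{equation}\label{4t}
\mathcal D_k\big(e_{k+d}\Delta_{k+2d}-e'_{k+d}\Delta_{k+d}\big)=\mathcal D_{k+d}\big(f_k\Delta_{k+d}+f'_k\Delta_k\big).
\end{equation}
There is no nontrivial linear relation between $m_{k-d},m_k,m_{k+d}$, with coefficients polynomial in $q^k$ and $q^N$, that holds for all large $k$ and $N$.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{two}
\Delta_k=e_kg_k-f_kg_{k-d},\qquad\Delta_{k+d}=e'_kg_k+f'_kg_{k-d}.
\end{equation}
The first equation is (\ref{yH}) or (\ref{yL}). The second is the first at index $k+d$, with $g_{k+d}$ removed by (\ref{qHZ}) or (\ref{qHT}). To simplify it one uses $c_1c_{k+2}=c_{k+3}+c_{k+1}$ or $c_1s_{2k+1}=s_{2k+2}+s_{2k}$. Solving (\ref{two}) gives
\[
\mathcal D_kg_k=f_k\Delta_{k+d}+f'_k\Delta_k,\qquad\mathcal D_kg_{k-d}=e_k\Delta_{k+d}-e'_k\Delta_k .
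\]
Both sides of (\ref{4t}) are therefore equal to $\mathcal D_k\mathcal D_{k+d}\,g_k$.

For the second claim, regard $u$ as an indeterminate and put $G_k=u^{-k/d}g_k$. By (\ref{qHZ}) or (\ref{qHT}), the $G_k$ are polynomials in $u$ with $G_{k+d}=L_kG_k+L'_kG_{k-d}$. Here $L_k$ has degree exactly one, and $L'_k$ is a constant which is nonzero for large $k$. So $\deg G_k\to\infty$, while $\gcd(G_k,G_{k-d})$ is eventually independent of $k$. Hence the degree of the rational function $g_k/g_{k-d}$ tends to infinity.

By (\ref{two}), $\Delta_{k+d}$ is a polynomial divisible by $u^{k/d}$. Also $y_d$ equals $(1-u)(2-c_2u)$ in the Hermite case and $(1-u)(1-au)$ in the Laguerre case. So every $y_k$ with $k\ge d$ is a polynomial that does not vanish at $u=0$.

A three term relation for the moments gives one of the form $\Gamma_0y_{k-d}+\Gamma_1y_k+\Gamma_2y_{k+d}=0$, that is,
\[
(\Gamma_0+\Gamma_1+\Gamma_2)\,y_k=\Gamma_0\Delta_k-\Gamma_2\Delta_{k+d}.
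\]
The right side is divisible by $u^{k/d-1}$, and the $\Gamma_j$ have bounded degree in $u$. So $\Gamma_0+\Gamma_1+\Gamma_2=0$ for large $k$. Then $(\Gamma_0,\Gamma_2)\ne(0,0)$, and (\ref{two}) gives
\[
(\Gamma_0e_k-\Gamma_2e'_k)\,g_k=(\Gamma_0f_k+\Gamma_2f'_k)\,g_{k-d}.
\]
The two brackets are not both zero, because $\mathcal D_k\ne0$. Thus $g_k/g_{k-d}$ has bounded degree, which is a contradiction.
\end{proof}

\section{The Askey--Wilson weight}\label{S6}

Take the data (\ref{AW}). For real $a_i$ with $|a_i|<1$, the points of the ensemble (\ref{pdf}) are $x_l=2\cos\vartheta_l$, and the natural moments are
\[
m_{k,N}=\mathbb E\sum_{l=1}^N\cos k\vartheta_l .
\]
These are polynomials in the three term recurrence coefficients of the $p_n$. By the formulas in \cite[\S14.1]{KLS} they are rational in the $a_i$, and regular when $\mathbf a\notin\{1,q^{-1},q^{-2},\dots\}$. This defines $m_{k,N}$ for all such complex parameters, including generic $q$-Racah parameters.

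\begin{theorem}\label{TAW}
For all such parameters, the moments $m_{k,N}$ satisfy a recurrence (\ref{rec}) of order at most $20$, valid for $k\ge0$ and $N\ge1$.
\end{theorem}

\begin{proof}
First let the $a_i$ be real with $|a_i|<q$. Put $\varpi(z)=\eta(z/t)\eta(z)\eta(tz)$ and $G=F/\varpi$. The numerator of $W$ vanishes whenever $z^2\in q^{\mathbb Z}$. So $G$ and $\rho$ are holomorphic on $q\le|z|\le1/q$, and $P$ and $M$ are holomorphic on $t\le|z|\le1/t$. For any of these functions put
\[
H_k=\frac1{2\pi i}\oint_{|z|=1}z^{k-1}H(z)\,dz .
\]
With $h_n$ defined by the same contour integral, $\rho_k=m_k$. By Cauchy's theorem $(\delta H)_k=s_kH_k$ and $(\mu H)_k=c_kH_k$, and the $k$-th moment of $G(q^{\pm1}z)$ is $q^{\mp k}G_k$.

Say that a Laurent polynomial has width $j$ if its exponents lie in $[-j,j]$. Then $\varpi$ has width $3$, and
\[
\hat Q(z):=\eta(z)\varpi(z)Q(z)=q\prod_{i=1}^4(1-a_iz/t)\big(1-a_i/(tz)\big)
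\]
has width $4$. The function $C$ vanishes at $0$ and $\infty$, and its simple poles at $z=\pm1$ cancel because $C(z)=C(1/z)$. So $\hat C(z)=\eta(tz)\eta(z/t)C(z)$ is a Laurent polynomial of width $2$, and $v\varpi$ is one of width $3$. For $k\ge1$ the first two identities in (\ref{sys}) give
\begin{equation}\label{MPG}
M_k=\nu\,(\varpi G)_k/s_k,\qquad P_k=(v\varpi G)_k/c_k,
\end{equation}
which are linear forms in $G_{k-3},\dots,G_{k+3}$.

The third identity in (\ref{sys}), multiplied by $\varpi$, is
\[
\hat Q(tz)\eta(t^3z)\eta(z/t)G(qz)-\hat Q(z/t)\eta(z/t^3)\eta(tz)G(z/q)=v\varpi\,\delta P-\nu\varpi\,\mu M .
\]
For $k\ge4$, take the $k$-th moment and use (\ref{MPG}). The result is a linear relation among $G_{k-6},\dots,G_{k+6}$, with coefficients in $\F$. The part of the coefficient of $G_{k+6}$ that depends on $u$ is $v_0^2\theta_{k+3}-\nu^2/\theta_{k+3}$. Its term in $u^{-2}$ is $\frac q4(c_1^2\theta_{k+3}-s_1^2/\theta_{k+3})u^{-2}$, so this coefficient is a nonzero element of $\F$.

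Next, (\ref{drho}) multiplied by $\eta\varpi$ is
\begin{multline*}
s_2\hat Q\,\delta\rho=\eta(\xi)^2\big(\eta(\xi/t)(\tilde\lambda U-\lambda V)-\eta(t\xi)(\lambda U-\tilde\lambda V)\big)\\
+\big(\hat C(\xi/t)\eta(t\xi)-\hat C(t\xi)\eta(\xi/t)\big)(U-V).
\end{multline*}
The coefficients of $U$ and $V$ have width $3$. Write $\hat Q=\sum_j\hat Q_jz^j$. For $k\ge4$, taking the $k$-th moment expresses $t^k\sum_{j=-4}^4\hat Q_js_{k+j}m_{k+j}$ as a linear form in $G_{k-6},\dots,G_{k+6}$, again with coefficients in $\F$.

Take both relations at the thirteen indices $k+4,\dots,k+16$. This gives $26$ linear forms in the $25$ quantities $G_{k-2},\dots,G_{k+22}$, and the thirteen forms from the first relation are independent. Eliminating over $\F(a_1,\dots,a_4)$ as in the proof of Theorem \ref{main}, we obtain a nontrivial relation among $m_k,\dots,m_{k+20}$. Its coefficients can be taken to be polynomials in $q^k$, $q^N$ and the $a_i$.

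Since the moments are rational in the $a_i$, the relation holds for all admissible parameters. Its coefficients might all vanish identically in $Z,u$ at some parameter point. In that case, restrict to a line through the point on which they do not, and divide by the largest possible power of the coordinate on the line. By continuity this gives a nontrivial recurrence at the point.
\end{proof}

We do not claim that the order $20$ is minimal.

\appendix
\section*{Appendix}

We check that (\ref{qHZ}) and (\ref{qHT}) reduce to the classical recurrences. Let $q=e^{-h}$ and $h\to0$, with $N$ and $\kappa$ fixed. Then $s_k=kh+O(h^3)$ and $c_k=2+O(h^2)$. The brackets in (\ref{qHZ}) and (\ref{qHT}) are $Nh+O(h^2)$ and $(N+\kappa/2)h+O(h^2)$ respectively.

In the Hermite case $g_0\to N$, and by induction $h^{-p}g_{2p}$ converges to the solution of (\ref{HZ}) with $m_0=N$. In the Laguerre case $g_1/h\to N(N+\kappa)$, and $h^{-k}g_k$ converges to the corresponding solution of (\ref{HT}). In this limit (\ref{gL}) becomes the evaluation
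\[
m_k=N(N+\kappa)\frac{\Gamma(k+\kappa+1)}{\Gamma(\kappa+2)}\,{}_3F_2\Big({1-k,\,k+2,\,1-N\atop2,\ \kappa+2}\Big|1\Big)
\]
of the Laguerre moments found in \cite{CMOS}.

\end{document}
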